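\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}

\title{Semimartingale Property of L\'evy Moving Averages in Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is obtained for the sum of a Gaussian process with stationary increments and an independent L\'evy driven moving average to be a semimartingale in its natural filtration. The kernel may have an arbitrary square integrable singularity at the origin. The condition is an integral test over those jump sizes for which a Gaussian multiplicative chaos associated with the kernel degenerates. In Brownian noise these jumps can be read off from the path, while all others are removed by an equivalent change of measure. Versions with jumps of the theorems of Cheridito and Knight follow.
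\end{abstract}

\section{Introduction}

Fractional L\'evy processes and related moving averages are widely used to combine memory with non-Gaussian behaviour, and stochastic calculus is available for them when they are semimartingales. With respect to the filtration of the driving noise this property is well understood. Knight~\cite{Kn} treated Brownian noise, Basse and Pedersen~\cite{BP} treated L\'evy noise, and Basse-O'Connor and Rosi\'nski~\cite{BR} developed a general theory for infinitely divisible processes. Bender, Lindner and Schicks~\cite{BLS} showed that the fractional L\'evy process $M_d$, $0<d<1/2$, is a semimartingale precisely when its driver has no Brownian part and $|x|^{1/(1-d)}$ is integrable at zero with respect to the L\'evy measure.

For $M_d$ the filtration is immaterial, because the quadratic variation vanishes. In general it matters, and the intrinsic question concerns the natural filtration of the process. Gaussian moving averages were studied in this setting by Jeulin and Yor~\cite{JY} and Basse~\cite{Ba}. Cheridito~\cite{Ch} found that an independent Brownian motion turns a fractional Brownian motion of index $H>1/2$ into a semimartingale if and only if $H>3/4$. For non-Gaussian drivers the results of \cite{BR} apply when the process generates the filtration of its noise, but otherwise little is known, as pointed out in Section~2.2 of Podolskij's survey~\cite{Po}. One has to find out how much of the noise a path reveals.

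We answer this question for causal kernels that are regular away from the origin, as are the fractional, tempered fractional, gamma and CARMA kernels, and for an arbitrary Gaussian component. The answer is governed by Kahane's Gaussian multiplicative chaos~\cite{Ka}. That a chaos is the likelihood ratio of a randomly shifted Gaussian measure is known from Sato and Tamashiro~\cite{ST} and Shamov~\cite{Sh}, and this describes the effect of one jump. Our main task is to pass to a dense set of jumps, for which we use the Shannon--Stam inequality.

Throughout, unless stated otherwise, $L$ is a two sided L\'evy process with mean zero, finite variance, no Brownian part and L\'evy measure $\nu$. The kernel $f$ vanishes on $(-\infty,0]$, is locally absolutely continuous on $(0,\infty)$ with derivative $f'$, and satisfies
\begin{equation}\label{kernel}
\int_0^1 f(s)^2\,\rd s<\infty,\qquad \int_\delta^\infty f'(s)^2\,\rd s<\infty\quad\text{for all }\delta>0 .
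\end{equation}
We consider
\[
X(t):=G(t)+M(t),\qquad M(t):=\int_\bR[f(t-s)-f(-s)]\,L(\rd s),\qquad t\ge0,
\]
where $G$ is any centered, mean square continuous Gaussian process with stationary increments and $G(0)=0$, independent of $L$. A Brownian part of the driver is included in $G$. For a Borel set $\Lambda$, let $L_\Lambda$ be the compensated sum of the jumps with size in $\Lambda$, and $M_\Lambda$ its moving average. We write $M^0(t):=\int_0^tf(t-s)\,L(\rd s)$, and $B$ is a two sided standard Brownian motion independent of $(G,L)$. Processes are identified with their modifications. If no filtration is named, \emph{semimartingale} refers to the usual augmentation of the filtration generated by the process on $[0,\infty)$. Two processes are \emph{locally equivalent} if their laws on every $[0,T]$ are equivalent.

To define the chaos, choose a cut-off function $\chi\in C_c^\infty(\bR)$ equal to one near zero and let $g$ be the distributional derivative of $\chi f$. With a smooth probability density $\kappa$ supported in $[0,1]$, put $\kappa_n:=n\kappa(n\,\cdot)$ and $g^n:=g*\kappa_n$. The stationary Gaussian process $Z_n(s):=\int g^n(t-s)\,B(\rd t)$ has covariance $K_n:=K*\kappa_n*\check\kappa_n$, where $K:=g*\check g$ and $\check g:=g(-\,\cdot)$. Call $a\in\bR$ \emph{subcritical} if the sequence
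\begin{equation}\label{chaos}
\int_0^1\exp\Big\{aZ_n(s)-\frac{a^2}{2}K_n(0)\Big\}\,\rd s,\qquad n\ge1,
\end{equation}
is uniformly integrable. The set $S$ of subcritical numbers is a symmetric interval, possibly $\{0\}$ or $\bR$, which depends only on the behaviour of $f$ near zero (Lemma~\ref{adm}).

Section~2 states the main results, and Section~3 proves them. Section~4 applies them to mixed fractional L\'evy processes and exhibits a critical noise level. Section~5 establishes Knight's criterion in the natural filtration for drivers having both a Brownian part and jumps. Section~6 removes the moment assumption for moving averages started at zero.

\section{Main results}

A Gaussian semimartingale $G$ as above has quadratic variation $\sigma^2t$ for a constant $\sigma\ge0$ (Lemma~\ref{gauss}). We write $\sigma S:=\{\sigma a:a\in S\}$, which is $\{0\}$ when $\sigma=0$.

\begin{theorem}\label{main}
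The following are equivalent:\\
(a) $X$ is a semimartingale in its natural filtration.\\
(b) $G$ is a semimartingale, with quadratic variation $\sigma^2t$ say, and for $\Lambda=\bR\setminus\sigma S$ the process $M_\Lambda$ is a semimartingale in the filtration of $L$.\\
(c) $G$ is a semimartingale, and for the same $\Lambda$,
\begin{equation}\label{test}
\int_0^1\int_\Lambda\big(|xf'(s)|\wedge|xf'(s)|^2\big)\,\nu(\rd x)\,\rd s<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For $\Lambda=\bR$, \eqref{test} is the condition found in \cite{BP,BR} for the filtration of the noise. What is new is the equivalence with (a), including the necessity of $G$ being a semimartingale. If $\sigma>0$ and $S\ne\{0\}$, then \eqref{test} says that $f'\in L^1(0,1)$ or $\nu(\Lambda)=0$.
\end{remark}

The reason for the appearance of $S$ is the following dichotomy, which holds whether or not the process is a semimartingale.

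\begin{theorem}\label{dich}
Let $\sigma>0$, $Y=\sigma B+M$ and $\Lambda=\bR\setminus\sigma S$.\\
(a) $\sigma B+M_{\sigma S}$ is locally equivalent to $\sigma B$.\\
(b) $(L_\Lambda(t))_{t\ge0}$ is adapted to the natural filtration of $Y$.\\
(c) $Y$ is locally equivalent to $\sigma B$ if and only if $\nu(\Lambda)=0$.
\end{theorem}

The next auxiliary result decides when $S=\{0\}$ and when $S=\bR$. Part (a) is the classical second moment bound for chaos. In connection with (b), polynomial moments were obtained for general fields in \cite{Sh}. The constant has not been optimized.

\begin{proposition}\label{expo}
(a) If $K$ is a function and $\exp(a^2K)$ is locally integrable, then $a\in S$.\\
(b) If $0\ne a\in S$, then $K$ is a function and $\exp(a^2|K|/128)$ is locally integrable.
\end{proposition}

\section{The proofs}

Theorem~\ref{main} is proved in the order $(c)\Rightarrow(b)\Rightarrow(a)\Rightarrow(c)$, and the other two results are obtained along the way. Standard facts on Gaussian measures are taken from Bogachev~\cite{Bo}, and the Mecke formula from \cite{LP}.

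By the Bichteler--Dellacherie theorem, a process that is continuous in probability is a semimartingale if and only if, on each bounded interval, the elementary integrals of integrands bounded by one are bounded in probability. The property is preserved under absolutely continuous changes of law, under shrinking the filtration to the natural one, and under adjoining an independent filtration. In particular it is preserved under independent sums.

\begin{proof}[Proof of Theorem~\ref{main}, (c) $\Longrightarrow$ (b)]
We may assume $\nu(\Lambda)>0$, so that $f'\in L^1(0,1)$. By \eqref{kernel} and \eqref{test}, the stationary process $\int f'(u-s)\,L_\Lambda(\rd s)$ exists and is integrable. As in \cite[Theorem~4.2]{BR}, the stochastic Fubini theorem gives
\begin{equation}\label{dec}
M_\Lambda(t)=f(0+)L_\Lambda(t)+\int_0^t\int_\bR f'(u-s)\,L_\Lambda(\rd s)\,\rd u ,
\end{equation}
which is a semimartingale in the filtration of $L$.
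\end{proof}

For the remaining parts we regard derivatives such as $\dot X$ as random distributions. Absolute continuity of the laws of our processes on $[0,T]$ is the same as that of their derivatives on $(0,T)$. Put $r:=((1-\chi)f)'\in L^2(\bR)$, and write $g_s:=g(\cdot-s)$ and so on. Then
\begin{equation}\label{split}
\dot M=\int_\bR g_s\,L(\rd s)+R,\qquad R:=\int_\bR r_s\,L(\rd s),
\end{equation}
and $R$ has locally square integrable paths.

Let $W$ be white noise on an open interval or a circle, $\gamma$ its law, and $\|\cdot\|$ the norm of its Cameron--Martin space $L^2$. Relative entropy with respect to $\gamma$ is denoted by $\cH$. A random distribution $Z$ is called \emph{admissible} if, for $W$ independent of $Z$, the law of $W+Z$ is absolutely continuous with respect to $\gamma$. Equivalently, $\gamma(N-Z)=0$ almost surely for each $\gamma$-null set $N$. If $Z$ is supported inside an open interval, admissibility on that interval and on $\bR$ are the same. Finally, let
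\[
\Pi_nw:=\kappa_n*w+W_n,
\]
where $W_n$ is an independent stationary Gaussian noise such that $\Pi_nW$ is again white noise. It exists because $|\hat\kappa_n|\le1$.

\begin{lemma}\label{adm}
Let $Z$ be admissible.\\
(a) The law of $W+Z$ is equivalent to $\gamma$.\\
(b) $cZ$ is admissible for $|c|\le1$. So is $Z+Z'$, if $Z'$ is admissible and independent of $Z$, or if $Z'$ is $L^2$-valued and depends on $Z$ in any way.\\
(c) A process with admissible derivative has zero quadratic variation.\\
(d) For $U$ uniform on a bounded interval, $ag_U$ is admissible if and only if $a\in S$. For $a\notin S$ no subsequence of \eqref{chaos} is uniformly integrable.
\end{lemma}

\begin{proof}
(a) The set where the density is positive is invariant under Cameron--Martin shifts up to null sets, so it has full measure.

(b) For the first claim write $W=cW'+\sqrt{1-c^2}\,W''$. The second follows by convolving twice, and the third from the Cameron--Martin theorem applied to $N-Z$.

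(c) If $A$ is the process, then $B$, $B+A$ and $B-A$ have the same quadratic variation. Apply the parallelogram law.

(d) By translation invariance the interval is immaterial, and we take $[0,1]$. The variable \eqref{chaos} is the density of $\Pi_n(W+ag_U)$. If $W+ag_U$ has a density, these are distributed as conditional expectations of that density, and so are uniformly integrable. Conversely, a weak $L^1$-limit along a uniformly integrable subsequence is a density of $W+ag_U$.
\end{proof}

Changing $\chi$ changes $g$ by an $L^2$-function. Hence $S$ is a symmetric interval that does not depend on $\chi$ or $\kappa$.

Let $J$ be a bounded interval, and let $x_1,x_2,\dots$ be the sizes of the jumps of $L$ in $J$ in order of decreasing modulus, ties being broken at random. Given the sizes, the jump times $U_i$ are independent copies of a uniform variable $U$ on $J$. The increment $L(J)$ is a function of the sizes, and for bounded measurable $h$,
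\begin{equation}\label{series}
\int_Jh(s)\,L(\rd s)=L(J)\,\bar h+\sum_ix_i\,(h(U_i)-\bar h),\qquad \bar h:=\bE h(U).
\end{equation}

\begin{lemma}\label{stam}
Let $h:J\to L^2$ be bounded and measurable, $a>0$ and $D:=\cH(W+ah(U))$. For real numbers $x_i$ with $Q:=\sum_ix_i^2\le a^2$,
\[
\cH\Big(W+\sum_ix_i\,(h(U_i)-\bar h)\Big)\le QD/a^2 .
\]
\end{lemma}

\begin{proof}
The Shannon--Stam inequality (see \cite{St,Le}) states that
\[
\cH\Big(\sum_ic_iY_i\Big)\le\sum_ic_i^2\,\cH(Y_i)
\]
for finitely many independent centered random vectors $Y_i$ and $\sum_ic_i^2=1$. It holds in infinite dimension, since $\cH$ is the supremum of the entropies of the finite dimensional projections. With independent white noises $W^{(i)}$, take $Y_0=W^{(0)}$ and $Y_i=W^{(i)}+a(h(U_i)-\bar h)$, $c_i=x_i/a$ for $i\ge1$. Since $\cH(Y_i)=D-a^2\|\bar h\|^2/2\le D$, the claim follows for finite sums. Lower semicontinuity of $\cH$ gives it in general.
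\end{proof}

The next lemma converts a small chance of a large likelihood ratio into a test with exponentially small errors. Fix $\delta>0$, a cut-off with $\operatorname{supp}g\subset[0,\delta)$, and $n>1/\delta$. Let $h_n(s)$ be the periodization of $g^n_s$ on the circle $\bT:=\bR/5\delta\mathbb Z$. For $U$ uniform on $\bT$, the density of $W+ah_n(U)$ is
\[
\rho_{n,a}(w):=\bE\exp\{a\langle w,h_n(U)\rangle-a^2K_n(0)/2\}.
\]
On an arc of length $\delta$ the process $\langle W,h_n(s)\rangle$ has the law of $Z_n$. Therefore $(\rho_{n,a})_n$ is uniformly integrable if $a\in S$, and has no uniformly integrable subsequence otherwise. By rotation invariance,
\[
p_{n,a}(m):=P\big(\rho_{n,a}(W+ah_n(s))>e^m\big)
\]
does not depend on $s$.

\begin{lemma}\label{boost}
There is an absolute constant $m_0$ with the following property. If $a>0$, $m\ge m_0$ and $p_{n,a}(m)\ge e^{-m/32}$, then there is a measurable $[0,\infty]$-valued function $\psi$ with $\psi(w+k)\le\psi(w)+\|k\|$ for $k\in L^2$, such that for all $s$ and all $|x|\ge\sqrt2\,a$,
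\[
P\big(\psi(W)\le\sqrt m\big)\le e^{-m/40},\qquad
P\big(\psi(W+xh_n(s))\ge\tfrac34\sqrt m\big)\le e^{-m/40}.
\]
\end{lemma}

\begin{proof}
The set $C:=\{w:\rho_{n,a}(w)\vee\rho_{n,a}(-w)\le e^m\}$ is convex and symmetric, and $\gamma(C^c)\le2e^{-m}$. Put
\[
u(w):=P\big((w+W)/\sqrt2\notin C\big),\qquad \psi:=\sqrt{2\log(1/u)} .
\]
If $\gamma(A)=e^{-t^2/2}$ and $0<\|k\|<t$, then the Cameron--Martin formula and H\"older's inequality with exponent $t/\|k\|$ give $\gamma(A-k)\le e^{-(t-\|k\|)^2/2}$. This proves the Lipschitz property. Since $\bE u(W)\le2e^{-m}$, Markov's inequality bounds the first probability by $2e^{-m/2}$.

By Anderson's inequality,
\[
\bE u(W+xh_n(s))=P\big(W+xh_n(s)/\sqrt2\notin C\big)\ge P(W+ah_n(s)\notin C)\ge e^{-m/32}.
\]
Define $t>0$ by $e^{-t^2/2}=\frac12e^{-m/32}$. As $u\le1$, we get $P(\psi(W+xh_n(s))\le t)\ge e^{-t^2/2}$. For large $m$, the Gaussian isoperimetric inequality now bounds the second probability by $\exp\{-(\frac34\sqrt m-2t)^2/2\}$. Since $t\sim\sqrt m/4$, the exponent is asymptotic to $-m/32$.
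\end{proof}

\begin{proof}[Proof of Proposition~\ref{expo}]
(a) The second moment of \eqref{chaos} is at most $\int_{-1}^1e^{a^2K_n}$, which by Jensen's inequality is at most $\int_{-2}^2e^{a^2K}$.

(b) Let $0<a\in S$ and $b=a/\sqrt2$. There is $m_1$ such that $p_{n,b}(m)<e^{-m/32}$ for all $n$ and all $m\ge m_1$. Otherwise Lemma~\ref{boost} would give sets of arbitrarily small $\gamma$-measure over which the integral of some $\rho_{n,a}$ is close to one, contradicting uniform integrability. Hence $(\rho_{n,b})_n$ is bounded in $L^{1+1/64}(\gamma)$.

The Ornstein--Uhlenbeck operator with correlation $1/8$ maps $\rho_{n,b}$ to $\rho_{n,b/8}$. By Nelson's hypercontractivity theorem the latter is bounded in $L^2(\gamma)$. This means that $\int_\bT e^{\lambda K_n}$ is bounded for $\lambda=a^2/128$. Powers of $K_n$ are positive definite and so have nonnegative integrals. Thus $\int_\bT\cosh(\lambda K_n)$ is bounded too. It follows that $K\in L^2$ and $K_n\to K$ in $L^2$, and Fatou's lemma applies.
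\end{proof}

\begin{lemma}\label{hide}
Conditionally on the sizes of the jumps in a bounded interval $J$, the distribution $\int_Jg_s\,L(\rd s)$ is admissible almost surely on the event that all these sizes belong to $S$.
\end{lemma}

\begin{proof}
Use \eqref{series}, which applies to $g_s$ after pairing with test functions. The mean $\bar g$ is a multiple of a difference of two translates of $\chi f$, so it lies in $L^2$. We may therefore assume $S\ne\{0\}$. By Proposition~\ref{expo}(b) and the proof of part (a), there is $a>0$ for which the densities of $W+ag^n_U$ are bounded in $L^2(\gamma)$. In particular their entropies are bounded.

Choose $k$ with $\sum_{i>k}x_i^2\le a^2$. Apply Lemma~\ref{stam} to $h(s)=g^n_s$ and let $n\to\infty$. By lower semicontinuity, $W+\sum_{i>k}x_i(g_{U_i}-\bar g)$ has finite entropy, so this sum is admissible. The remaining $k$ terms are independent and admissible, and Lemma~\ref{adm}(b) completes the proof.
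\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}(a)]
Dividing by $\sigma$, we may take $\sigma=1$, here and in the other parts of the theorem. On $(0,T)$ only a bounded range of $s$ contributes to the first term of \eqref{split}. So the claim follows from Lemmas~\ref{hide} and~\ref{adm}.
\end{proof}

We next collect what is needed about $G$. Parts (a) and (b) belong to the classical Gaussian theory (compare \cite{Ba,Ch}), and short proofs are included.

\begin{lemma}\label{gauss}
(a) If $G$ is a semimartingale, then $G=\sigma B'+A$, where $\sigma\ge0$, $B'$ is a Brownian motion and $A$ is locally Lipschitz as an $L^2(P)$-valued function. If $\sigma>0$, then $G$ is locally equivalent to $\sigma B$.\\
(b) For $\sigma>0$, $G$ is locally equivalent to $\sigma B$ if and only if on each $L^2(0,T)$ the covariance operator of $\dot G$ differs from $\sigma^2\mathrm{Id}$ by a Hilbert--Schmidt operator.\\
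(c) Suppose that for each $T$ there is a process $Z$, independent of $G$ and with admissible derivative on $(0,T)$, such that $G+Z$ is a semimartingale on $[0,T]$. Then $G$ is a semimartingale.\\
(d) If $X$ is a semimartingale, then for each $T$ there is $c>0$ with $\bE\langle\dot G,\varphi\rangle^2\le c^2\|\varphi\|^2$ for all $\varphi\in C_c^\infty(0,T)$.
\end{lemma}

\begin{proof}
(a) By Stricker's theorem~\cite{Str}, $G$ is the sum of a centered process with independent increments and a predictable process $A$ of finite variation. This is its canonical decomposition, and the terms are jointly Gaussian. By Fernique's theorem the variation of $A$ on bounded intervals is integrable.

By stationarity of the increments, $e(t,h):=\|\bE[G(t+h)-G(t)\,|\,\mathcal F_t]\|_{L^2(P)}$ is nondecreasing in $t$. Sum over a grid of mesh $h\le1$ in $[T,T+2]$. Since $L^1$- and $L^2$-norms of centered Gaussian variables are proportional, we obtain $e(t,h)\le C_Th$ for $t\le T$. The increments of $A$ are weak $L^1$-limits of sums of such conditional expectations. So $A$ is Lipschitz in $L^2(P)$ on $[0,T]$, and its paths have square integrable derivatives.

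The variance of the martingale part is therefore the limit of the expected sums of squared increments of $G$, which is linear in $t$. This gives the decomposition. For $\sigma>0$, Girsanov's theorem yields absolute continuity, and the Feldman--H\'ajek theorem yields equivalence.

(b) By the Feldman--H\'ajek theorem it suffices to show that the Hilbert--Schmidt condition makes the covariance operator injective. If $\varphi\ne0$ were in its kernel on $(0,T)$, the translates of $\varphi$ would span an infinite dimensional subspace of its kernel on $(0,T+1)$. This is impossible for a compact perturbation of $\sigma^2\mathrm{Id}$.

(c) With $B$ independent, $G+B$ is equivalent on $[0,T]$ to the semimartingale $G+Z+B$. By (a) and (b), the covariance operator of $\dot G$ is $\sigma^2\mathrm{Id}$ plus a Hilbert--Schmidt operator for some $\sigma\ge0$. If $\sigma>0$, apply (b). If $\sigma=0$, then $\dot G$ is admissible. So $G+Z$ is a semimartingale with zero quadratic variation, and has finite variation. The same holds for $-G+Z$, which has the same law, and hence for $G$.

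(d) Fix $0\le\phi\in C_c^\infty(0,1)$, $\phi\ne0$. The integrals $\int\phi(t)e^{i\xi t}\,\rd X(t)$, $\xi\in\bR$, are bounded in probability. By independence and symmetry the same holds for $G$, and these Gaussian variables are then bounded in $L^2(P)$. Since $|\hat\phi|$ is bounded below on $[-1,1]$, the spectral measure $\mu$ of $\dot G$ satisfies $\sup_k\mu([k,k+1])<\infty$. Thus
\[
\int|\hat\varphi|^2\,\rd\mu\le C\sum_k\sup_{[k,k+1]}|\hat\varphi|^2\le2C\big(\|\hat\varphi\|^2+\|(\hat\varphi)'\|^2\big)\le c^2\|\varphi\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (b) $\Longrightarrow$ (a)]
If $\sigma>0$, then $G+M_{\sigma S}$ is locally equivalent to $\sigma B$ by Lemma~\ref{gauss}(a) and Theorem~\ref{dich}(a). If $\sigma=0$, it equals $G$. In both cases $X=(G+M_{\sigma S})+M_\Lambda$ is a sum of independent semimartingales.
\end{proof}

We now turn to the recovery of jumps from $Y=B+M$. For $\delta>0$ and a cut-off with $\operatorname{supp}g\subset[0,\delta)$, write
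\[
I:=[0,\delta),\qquad V:=(0,3\delta),\qquad J:=(-2\delta,3\delta).
\]
Also put $v(\varepsilon):=\int_{|x|\le\varepsilon}x^2\,\nu(\rd x)$.

\begin{lemma}\label{null}
Let $0<b\notin S$. There is a $\gamma$-null set $N$ of distributions on $V$ such that, for almost every $s\in I$, all $|x|\ge b$ and every admissible $Z$ independent of $W$, we have $W+Z+xg_s\in N$ almost surely.
\end{lemma}

\begin{proof}
It suffices to treat $Z=0$. Take coordinates with respect to an orthonormal sequence whose span is dense in $C_c^\infty(V)$. For $U$ uniform on $I$, let $\varrho_k$ be the likelihood ratio of the first $k$ coordinates of $W+bg_U$ against those of $W$. As a mixture of exponentials it is convex. The set
\[
C:=\{w:\ \sup\nolimits_k\varrho_k(w)\vee\varrho_k(-w)<\infty\}
\]
is convex and symmetric, and $\gamma(C)=1$ by martingale convergence. By the martingale form of the Lebesgue decomposition, the restriction to $C$ of the law of $W+bg_U$ is absolutely continuous.

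Each coordinate of $g_s$ is bounded in $s$, so $C$ is a tail event and $P(W+bg_s\in C)\in\{0,1\}$. Suppose the value is one on a set $I_0\subset I$ of positive measure. Then for each $\gamma$-null set $N'$ we have $\gamma(N'-bg_s)=0$ for almost every $s\in I_0$. Rational translations extend this to almost every $s\in\bR$, which gives $b\in S$. Hence the value is zero for almost every $s\in I$. By Anderson's inequality it remains zero when $b$ is replaced by $x$ with $|x|\ge b$. Take $N=C^c$.
\end{proof}

\begin{lemma}\label{local}
Let $0<b\notin S$. There are $C,\varepsilon_0>0$ such that for each $\delta\in(0,1)$ there is an event $E_\delta$, determined by $\dot Y$ on $(-\delta,3\delta)$ and by independent auxiliary noise, with
\begin{align}
P\big(E_\delta,\ \sup\nolimits_J|\Delta L|\le\varepsilon\big)&\le C\delta v(\varepsilon)+\delta^2,\qquad 0<\varepsilon\le\varepsilon_0,\label{err1}\\
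P\big(E_\delta^c,\ \sup\nolimits_I|\Delta L|\ge b\big)&\le C\delta^2.\label{err2}
\end{align}
\end{lemma}

\begin{proof}
(i) Suppose $S\ne\{0\}$. Take $0<\varepsilon_0\in S$ and $E_\delta:=\{\dot Y|_V\in N\}$. By Lemma~\ref{hide} the probability in \eqref{err1} is zero. If there is a jump of modulus at least $b$ in $I$ and no other jump of modulus above $\varepsilon_0$ in $J$, then $E_\delta$ occurs almost surely, by Lemmas~\ref{hide} and~\ref{null}. Two jumps of modulus above $\varepsilon_0$ occur in $J$ with probability $O(\delta^2)$, which gives \eqref{err2}.

(ii) Suppose $S=\{0\}$ and put $a=b/\sqrt2$. Since no subsequence of $(\rho_{n,a})_n$ is uniformly integrable,
\[
D_n:=\cH(W+ah_n(U))\longrightarrow\infty .
\]
Moreover $D_n\le\int_0^\infty p_{n,a}(m)\,\rd m$. As soon as $D_n>64$, there is therefore some $m\ge D_n/2$ with $p_{n,a}(m)\ge e^{-m/32}$. For large $n$ let $\psi$ be the corresponding function of Lemma~\ref{boost}.

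Identify $J$ with $\bT$, and let $Y_n$ equal $\Pi_n\dot Y$ on $V$ and an independent white noise on $\bT\setminus V$. For $s\notin J$ the function $g^n_s$ vanishes on $V$, and for $s\in J$ it agrees there with $h_n(s)$. So by \eqref{split},
\[
Y_n=W+\Xi_n+R_n,\qquad \Xi_n:=\int_J\One_Vh_n(s)\,L(\rd s),\qquad R_n:=\One_V\,(\kappa_n*R),
\]
where $W$ is white noise on $\bT$ independent of $L$, and $\sup_n\|R_n\|<\infty$ almost surely.

We have $\bE[\One_Vh_n(U)]=0$ because $\int g^n=0$. Also $\cH(W+a\One_Vh_n(U))\le D_n$, since replacing the observation outside $V$ by fresh noise cannot increase entropy. Let $Q$ be the sum of the squared jumps in $J$. Combine \eqref{series} and Lemma~\ref{stam} with the entropy inequality $\mu(A)\log(1/\gamma(A))\le\cH(\mu)+\log2$. For every $A$ with $\gamma(A)\le e^{-m/40}$ this gives
\begin{equation}\label{key}
P\big(W+\Xi_n\in A\,\big|\,\text{jump sizes in }J\big)\le\frac{80\,Q}{a^2}+\frac{80\log2}{D_n},
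\end{equation}
the bound being trivial when $Q>a^2$.

Put $E_\delta:=\{\psi(Y_n)\le\frac78\sqrt m\}$. The event $\{\|R_n\|>\frac18\sqrt m\}$ has probability $o(1)$ as $n\to\infty$. Outside it, $E_\delta$ implies $\psi(W+\Xi_n)\le\sqrt m$, and $E_\delta^c$ implies $\psi(W+\Xi_n)\ge\frac34\sqrt m$. By \eqref{key}, the probability in \eqref{err1} is thus at most $400a^{-2}\delta v(\varepsilon)+o(1)$, uniformly in $\varepsilon$.

For $s\in I$ we have $\One_Vh_n(s)=h_n(s)$. By the Mecke formula, the probability in \eqref{err2} is at most
\[
\int_I\int_{|x|\ge b}P\big(\psi(W+\Xi_n+xh_n(s))\ge\tfrac34\sqrt m\big)\,\nu(\rd x)\,\rd s+o(1).
\]
By Lemma~\ref{boost} and \eqref{key}, the integrand is at most $400a^{-2}\delta v(\infty)+o(1)$, uniformly in $(s,x)$. It remains to choose $n$ large, depending on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}(b)]
Fix $t>0$ and $0<b\notin S$. Since $\Lambda$ is a countable union of sets $\{|x|\ge b\}$, it suffices to recover the jumps of modulus at least $b$ in $(0,t)$ from $Y|_{[0,t]}$. Auxiliary noise independent of $(Y,L)$ may be used, since conditioning on it does not change the conditional law of $L$.

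\emph{Times.} For $\delta=2^{-k}$ let $E_{k,j}$ be the event $E_\delta$ translated in time by $j\delta$, for those $j$ with $(-\delta,3\delta)+j\delta\subset(0,t)$. Let $\cT$ be the set of $s\in(0,t)$ such that $E_{k,\lfloor2^ks\rfloor}$ occurs for all large $k$. By \eqref{err2} and the Borel--Cantelli lemma, $\cT$ contains all $s\in(0,t)$ with $|\Delta L(s)|\ge b$. On the other hand,
\[
\#\{s\in\cT:|\Delta L(s)|\le\varepsilon\}\le\liminf_{k\to\infty}\#\Big\{j:\ E_{k,j}\text{ occurs and }\sup_{J+j\delta}|\Delta L|\le\varepsilon\Big\}.
\]
By \eqref{err1} and Fatou's lemma the right-hand side has mean at most $Ctv(\varepsilon)$. Letting $\varepsilon\downarrow0$ shows that almost surely $\cT$ consists of jump times only.

\emph{Sizes.} Since $S\ne\bR$, we have $g\notin L^2$ and so $K_n(0)\to\infty$, for any cut-off. Given $k$, take a cut-off with $\operatorname{supp}g\subset[0,2^{-k})$, let $n>2^k$ and put $\varphi_k:=g^n*\check\kappa_n/K_n(0)$. This function is supported in $[-2^{1-k},2^{1-k}]$, and $\|\varphi_k\|^2\le1/K_n(0)$. Further, $\langle g_s,\varphi_k\rangle=K_n(s)/K_n(0)$ equals one at $s=0$, is bounded by one in modulus, and vanishes for $|s|>2^{1-k}$. Choosing $n$ large, we get from \eqref{split} that
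\[
\bE\langle\dot Y,\varphi_k\rangle^2=O(2^{-k}),\qquad|\langle g+r,\varphi_k\rangle-1|\le2^{-k}.
\]
Thus for fixed $s$, $\langle\dot Y,\varphi_k(\cdot-s)\rangle$ tends to zero almost surely, and it tends to $x$ if a jump of size $x$ is added at $s$. By the Mecke formula, $\Theta(s):=\limsup_k\langle\dot Y,\varphi_k(\cdot-s)\rangle$ almost surely equals $\Delta L(s)$ at every jump time.

The required jumps are therefore the pairs $(s,\Theta(s))$ with $s\in\cT$ and $|\Theta(s)|\ge b$. Both $\cT$ and $\Theta$ are jointly measurable in time and in the observations. By the measurable projection theorem, this point process is measurable with respect to the completed $\sigma$-field of the observations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}(c)]
Sufficiency is part (a). Suppose that $\dot M$ is admissible on $V$ and that $\nu(|x|\ge b)>0$ for some $0<b\notin S$. Conditioning on the absence of such jumps in $J$ shows that $\dot M_{(-b,b)}$ is admissible on $V$. With positive probability there is exactly one such jump $(s,x)$ in $J$, and $s\in I$. On that event $\dot M|_V$ is the sum of $\dot M_{(-b,b)}$, $xg_s$ and an $L^2$-function, so $\dot Y|_V\in N$ by Lemma~\ref{null}. This contradicts $\gamma(N)=0$.
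\end{proof}

One more lemma turns adaptedness into the integral test.

\begin{lemma}\label{sep}
Let $\Lambda$ be a Borel set. If $X$ is a semimartingale with respect to a filtration to which $(L_\Lambda(t))_{t\ge0}$ is adapted, then \eqref{test} holds.
\end{lemma}

\begin{proof}
Assume $\nu(\Lambda)>0$. Write $X=M^0_\Lambda+X'$, where $X'$ is independent of $(L_\Lambda(t))_{t\ge0}$. Take an independent copy of all processes, and denote differences from the copy by a star. Then $X^*$ is a semimartingale in the joint filtration. Let $\theta$ be an elementary integrand for the filtration of $(L^*_\Lambda(t))_{t\ge0}$. Given this process, $\int\theta\,\rd X'^*$ is symmetric, so
\[
P\Big(\Big|\int\theta\,\rd M_\Lambda^{0*}\Big|>y\Big)\le2P\Big(\Big|\int\theta\,\rd X^*\Big|>y\Big),\qquad y>0 .
\]
Hence $M_\Lambda^{0*}$ is a semimartingale in the filtration of its driver $L_\Lambda^*$.

By Basse and Pedersen~\cite[Theorem~3.1]{BP}, this leaves two possibilities. Either the driver has finite variation and $f$ has locally finite variation, or the driver has infinite variation, $f$ is absolutely continuous and the integral in \eqref{test}, taken over $|x|\le1$ with the L\'evy measure of the driver, is finite. In both cases $f'\in L^1(0,1)$, and \eqref{test} follows because $\int x^2\,\nu(\rd x)<\infty$.
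\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (a) $\Longrightarrow$ (c)]
Choose a cut-off with $\operatorname{supp}g\subset[0,1)$.

(i) Suppose $S=\{0\}$. By Lemma~\ref{gauss}(d), adding a suitable independent Gaussian noise to $\dot X$ on $(0,T)$ produces $cW+\dot M$. By Theorem~\ref{dich}(b), $(L(t))_{t\ge0}$ is therefore adapted to the natural filtration of $X$. Lemma~\ref{sep} gives \eqref{test} with $\Lambda=\bR$.

As in \eqref{dec}, $M^0$ is then a semimartingale in the filtration of $(L(t))_{t\ge0}$. It remains one in the filtration of $X$, which is generated by this process and the independent process $X-M^0$. So $G+(M-M^0)$ is a semimartingale. By \eqref{split}, $M-M^0$ has a locally square integrable derivative on $[1,\infty)$. Lemma~\ref{gauss}(c), applied to the increments after time one, shows that $G$ is a semimartingale.

(ii) Suppose $0<\varepsilon\in S$. Conditionally on $\sup_{(-1,T)}|\Delta L|\le\varepsilon$, the process $X$ is still a semimartingale, and $\dot M$ is admissible on $(0,T)$ by Lemma~\ref{hide}. So $G$ is a semimartingale by Lemma~\ref{gauss}(c).

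If $\sigma>0$, then $\sigma B+M$ is locally equivalent to $X$ and hence is a semimartingale. Theorem~\ref{dich}(b) and Lemma~\ref{sep} give \eqref{test}.

Let $\sigma=0$, so that $G$ is absolutely continuous. Conditionally on $\sup_{(-1,T)}|\Delta L|\le c$, the distribution $(\varepsilon/c)\dot M$ is admissible on $(0,T)$. Letting $c\to\infty$, we see from Lemma~\ref{adm}(c) that $M$ has zero quadratic variation. So does the semimartingale $X$. Hence $X$ and $M=X-G$ have finite variation, and Lemma~\ref{sep}, applied to $M$ in the filtration of $L$, gives \eqref{test} with $\Lambda=\bR$.
\end{proof}

\section{Mixed fractional L\'evy processes}

For fractional kernels, the criteria of Cheridito and of Bender, Lindner and Schicks combine as follows. Brownian noise can regularize the Gaussian part of $M_d$, but not its jump part.

\begin{corollary}
Let $0<d<1/2$ and $\sigma>0$. Let $M_d$ be the moving average with kernel $t_+^d/\Gamma(d+1)$ of a centered square integrable L\'evy process, independent of $B$, with L\'evy measure $\nu\ne0$ and possibly a Brownian part. Then $\sigma B+M_d$ is a semimartingale if and only if $\int_{-1}^1|x|^{1/(1-d)}\,\nu(\rd x)<\infty$ and, in case there is a Brownian part, $d>1/4$. It is never locally equivalent to $\sigma B$.
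\end{corollary}

\begin{proof}
Here $K(t)\sim c|t|^{2d-1}$ at zero with $c>0$, so $S=\{0\}$ by Proposition~\ref{expo}. Splitting at $s=|x|^{1/(1-d)}$ shows that the $\rd s$-integral in \eqref{test} is comparable to $|x|^{1/(1-d)}$ for $|x|\le1$. The Gaussian part is $\sigma B$ plus a multiple of a fractional Brownian motion of index $d+1/2$, to which Cheridito's theorem applies. Now use Theorem~\ref{main}, Lemma~\ref{gauss}(a) and Theorem~\ref{dich}(c).
\end{proof}

At $d=1/2$, where the kernel has to be tempered, the behaviour changes.

\begin{corollary}
Let $f(t)=t_+^{1/2}e^{-t}$ and $\sigma>0$. Then $M$ is a semimartingale if and only if $\int_{-1}^1x^2\log(1/|x|)\,\nu(\rd x)<\infty$, whereas $\sigma B+M$ is always a semimartingale. The latter is locally equivalent to $\sigma B$ if and only if $\nu(|x|\ge2\sqrt2\,\sigma)=0$.
\end{corollary}

\begin{proof}
We have $g(t)=\frac12t_+^{-1/2}q(t)$ with $q$ smooth and $q(0)=1$. So $K(t)-\frac14\log(1/|t|)$ is continuous. For a covariance of the form $\log(1/|t|)$ plus a continuous function, the chaos with parameter $\beta$ converges in $L^1$ if $\beta^2<2$ and tends to zero in probability otherwise (see \cite{Ka,Sh} and \cite[Section~2.3]{Pw}). Thus $S=(-2\sqrt2,2\sqrt2)$. Moreover $f'\in L^1(0,1)$, and the $\rd s$-integral in \eqref{test} is comparable to $x^2\log(1/|x|)$ for small $x$. Apply Theorems~\ref{main} and~\ref{dich}.
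\end{proof}

In Cheridito's theorem the intensity of the Brownian motion plays no role. With jumps, the semimartingale property itself can depend on it.

\begin{proposition}
Let $f(t)=\int_0^ts^{-1}\cos(e^{1/s})\,\rd s$ for $t>0$, as an improper integral, and let $L$ be a compensated Poisson process. There is $\sigma_c\in(0,\infty)$ such that $\sigma B+M$ is locally equivalent to $\sigma B$ for $\sigma>\sigma_c$ and is not a semimartingale for $\sigma<\sigma_c$.
\end{proposition}

\begin{proof}
Since $f'\notin L^1(0,1)$, it suffices to show $\{0\}\ne S\ne\bR$, and then $\sigma_c=1/\sup S$.

Put $\omega_k=k^2e^k$. On $[\frac1{k+1},\frac1k]$ the first two derivatives of $e^{1/t}$ have modulus comparable to $\omega_k$ and $k^2\omega_k$. By van der Corput's lemma, this interval contributes $O(\omega_k^{-1/2})$ to the Fourier transform of $\chi f'$ at $\xi$, and $O(k/|\xi|)$ if $\omega_k/|\xi|$ is small. Summing gives $|\hat g(\xi)|^2\le C/(1+|\xi|)$. By the Hausdorff--Young inequality, $\|K\|_{L^p}\le C'p$ for $p\ge2$. So $S\ne\{0\}$ by Proposition~\ref{expo}(a).

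If $\chi=1$ on $[0,t_0]$, then $g^n-f'\to0$ uniformly on $[6/\log n,t_0]$, by the bound $|f''(t)|\le Ct^{-3}e^{1/t}$. Hence $K_n(0)=\|g^n\|^2\ge c\log n$ for large $n$, with $c>0$. By Jensen's inequality, $e^{\lambda K_n(0)}\le Cn\int_{-1}^1e^{\lambda K}$. The integral is thus infinite for $\lambda>1/c$, and $S\ne\bR$ by Proposition~\ref{expo}(b).
\end{proof}

\section{Moving averages of a single L\'evy process}

Suppose now that both components have the same kernel. For a driver without Brownian part, Theorem~\ref{main} with $G=0$ says that the natural filtration and that of the driver give the same semimartingales. This remains true for every non-Gaussian driver.

\begin{theorem}
Let $c>0$, $\nu\ne0$, and let $X$ be the moving average of $cB+L$ with a kernel $f$ satisfying \eqref{kernel}. Then $X$ is a semimartingale in its natural filtration if and only if $f'\in L^2(0,\infty)$. In that case it is also a semimartingale in the filtration of the driver.
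\end{theorem}

\begin{proof}
Sufficiency follows as in \eqref{dec}. Let $X$ be a semimartingale. By Theorem~\ref{main} so is its Gaussian part $G$, and we use Lemma~\ref{gauss}(a). If $\sigma=0$, then $c^2\|f(\cdot+h)-f\|^2=\bE G(h)^2=O(h^2)$, so $f'\in L^2$.

If $\sigma>0$, then $\bE G(h)^2\sim\sigma^2h$ as $h\downarrow0$. An integrable $K$ would give
\[
\|(\chi f)(\cdot+h)-\chi f\|^2=\int K(t)(h-|t|)_+\,\rd t=o(h),
\]
and so $\bE G(h)^2=o(h)$. Hence $S=\{0\}$ by Proposition~\ref{expo}, and \eqref{test} yields $f'\in L^1(0,1)$.

Put $\alpha=f(0+)$ and $u=f'\One_{(0,\delta)}$. Up to a locally square integrable function, the covariance of $\dot G/c$ is the sum of a point mass $\alpha^2$ at zero and the integrable function $k:=\alpha(u+\check u)+\check u*u$. By Lemma~\ref{gauss}(b), $|\alpha|=\sigma/c$ and $k\in L^2$. Choose $\delta$ with $\|u\|_{L^1}<|\alpha|$. On $(0,\infty)$ we have $(\alpha+\mathcal A)u=k$, where $\mathcal Aw:=\One_{(0,\infty)}(\check u*w)$ has norm less than $|\alpha|$ on both $L^1(0,\infty)$ and $L^2(0,\infty)$. The Neumann series shows that $u\in L^2$.
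\end{proof}

Without the condition at infinity in \eqref{kernel} the two filtrations can give different answers, even for a Poisson driver.

\begin{proposition}
Let $L$ be the compensated Poisson process of rate one. There is a locally Lipschitz kernel $f$, vanishing on $(-\infty,0]$, for which $M$ is square integrable and its law on each $[0,T]$ is absolutely continuous with respect to Wiener measure. Thus $M$ is a semimartingale in its natural filtration on $[0,\infty)$, but not in the filtration of $L$.
\end{proposition}

\begin{proof}
Let $\omega_k=\sqrt k$ and $a_k^2=\frac2\pi(\omega_k-\omega_{k-1})$. Take multiples $\ell_k\ge k^5$ of $2\pi/\omega_k$, and successive intervals $J_k=(b_k,b_k+\ell_k+k)\subset(0,\infty)$, each preceded by a gap of length $k$. Put
\[
f'(t)=\sum_{k\ge1}\frac{a_k}{\sqrt{\ell_k}}\One_{J_k}(t)\cos(\omega_kt),\qquad
\zeta_k=\frac1{\sqrt{\ell_k}}\int_{-b_k-\ell_k}^{-b_k}e^{-i\omega_ks}\,L(\rd s).
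\]
Since $\sum_ka_k^2/\omega_k^2<\infty$, $M$ is square integrable. The $\zeta_k$ are independent normalized Poisson sums of uniform points on the unit circle. By Prokhorov's central limit theorem in total variation, we can choose $\ell_k$ so large that $\zeta_k$ is within total variation distance $2^{-k}$ of a standard complex Gaussian variable.

For $m\ge T$, on $(0,T)$,
\[
\dot M(t)=\sum_{k\ge m}a_k\operatorname{Re}(e^{i\omega_kt}\zeta_k)+R_m(t),
\]
where $R_m$ is independent of $(\zeta_k)_{k\ge m}$. It consists of the terms $k<m$ and of boundary terms with standard deviation at most $a_k\sqrt{k/\ell_k}$, so it is $L^2$-valued.

With independent Gaussian variables in place of the $\zeta_k$, the series has covariance $\frac1\pi\sum_{k\ge m}(\omega_k-\omega_{k-1})\cos(\omega_kt)$. As $\lfloor\xi^2\rfloor^{1/2}-\xi$ is square integrable on $(0,\infty)$, integration by parts shows that this differs from a unit point mass at zero by a locally square integrable function. By Lemma~\ref{gauss}(b) the Gaussian series is equivalent to white noise on $(0,T)$. So for every $m\ge T$ the law of $\dot M$ is within $2^{1-m}$ of an absolutely continuous law, and is therefore absolutely continuous. The last assertion holds because continuous martingales in the filtration of $L$ are constant.
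\end{proof}

\section{Moving averages started at zero}

The process $M^0$, of which the Riemann--Liouville fractional integral of $L$ is an example, is defined for every L\'evy process. The characterization extends to this setting, and so covers stable drivers.

\begin{theorem}
Let $G$ and $f$ be as in Section~1, and let $L$ be any L\'evy process without Brownian part, independent of $G$. Then $G+M^0$ is a semimartingale if and only if $G$ is a semimartingale and \eqref{test} holds with $\Lambda=[-c,c]\setminus\sigma S$ for every $c>0$.
\end{theorem}

\begin{proof}
Write $M_c:=M_{[-c,c]}$. The event $\{\sup_{[0,T]}|\Delta L|\le c\}$ is independent of $(G,L_{[-c,c]})$, and its probability is positive and tends to one as $c\to\infty$. On this event, $M^0$ and $M_c^0$ differ on $[0,T]$ by a deterministic multiple of $\int_0^tf(s)\,\rd s$. Hence $G+M^0$ is a semimartingale if and only if every $G+M_c^0$ is.

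For sufficiency, the proofs of $(c)\Rightarrow(b)\Rightarrow(a)$ apply to $G+M_c^0$ with all integrals restricted to positive times. Conversely, let $G+M_c^0$ be a semimartingale. The process $M_c-M_c^0$ is independent of it and absolutely continuous on $[1,\infty)$. So $G+M_c$ is a semimartingale on $[1,\infty)$, and by stationarity of its increments on $[0,\infty)$. Theorem~\ref{main} now gives the conditions.
\end{proof}

\end{document}
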